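# A short proof of local well-posedness for dispersive equations with nonlinearities of mild regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström and Pei proved that $u_t+(n(u))_x+Lu_x=0$ is locally well-posed in $H^s$, $s>3/2$, on the line and the circle, when $L$ is a symmetric temperate Fourier multiplier and $n\in H^{s+2}_{\rm loc}$. We give a short, self-contained proof. Adding two integer-order inequalities gives a Gronwall estimate for each member of a one-parameter family of energies, and the integral of this family is the squared $H^s$ norm. That one estimate yields the lifespan, continuity in time and continuous dependence. The proof needs only $n\in H^{\lfloor s\rfloor+2}_{\rm loc}$.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider real-valued solutions of

$$u_t+(n(u))_x+Lu_x=0,\qquad u(0)=\phi,\qquad x\in\mathbb F. \tag{1}$$

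Here $n:\mathbb R\to\mathbb R$ and $\widehat{Lf}=m\hat f$. The symbol $m$ is real, even and measurable, and $|m(\xi)|\le C(1+|\xi|)^l$ for some $l\in\mathbb R$. Put $d=\max\{1,l+1\}$ and $H^r=H^r(\mathbb F)$. A *solution* on a time interval $I$ is a function in $C(I;H^s)$ that satisfies the equation in the sense of distributions.

**Theorem.** *Let $s>3/2$ and $n\in H^{\lfloor s\rfloor+2}_{\rm loc}(\mathbb R)$. For every $\phi\in H^s$ there are $T^*=T^*(\phi)\in(0,\infty]$ and a solution*

$$u\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-d})$$

*of (1) with the following properties.*

**(a)** *Every solution with datum $\phi$, on an interval $[0,T]$ or $[0,T)$, is a restriction of $u$.*

**(b)** *$T^*$ has a positive lower bound on each bounded subset of $H^s$. If $T^*<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T^*$.*

**(c)** *Let $\phi_j\to\phi$ in $H^s$ and $T<T^*(\phi)$. Then $T<T^*(\phi_j)$ for large $j$, and the corresponding solutions converge to $u$ in $C([0,T];H^s)\cap C^1([0,T];H^{s-d})$.*

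### Previous results

For $n\in H^{s+2}_{\rm loc}$, this is the main theorem of Ehrnström and Pei [7, Theorem 2.1]. Their proof rests on Kato's theorem for quasilinear evolution equations [9], fractional commutator estimates, and the Besov composition theorem of Bourdaud, Moussai and Sickel [6]. For the circle they also prove a periodic version of the composition theorem. We know of no other proof written for this class of equations.

For smooth $n$, the classical alternative combines fractional energy estimates with the Bona–Smith regularization [3]; see for example [1]. Ifrim and Tataru [8] streamline this method using paradifferential estimates and frequency envelopes.

The simplest general route we know is that of Alazard, Burq, Ifrim, Tataru and Zuily [2], which extends the nonlinear interpolation of Tartar [13] and Bona–Scott [4]. They show that a flow map on a ball of $H^s$ is continuous if it is Lipschitz in a weaker norm and satisfies a tame bound in a stronger one. The flow must first be constructed on a common time interval for the whole ball. Their proof then uses a dyadic decomposition, a telescoping series of solutions and frequency envelopes.

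### What is new

The contribution is the proof. We interpolate the two basic inequalities for the *vector field*, before any solution is constructed. This takes one addition (Lemma 3).

The route through [2] would also need estimates like those of Section 2, and an approximation scheme. Beyond these shared ingredients, the two short lemmas of Section 3 replace both the interpolation theorem and the separate argument for a uniform $H^s$ lifespan. We use no semigroup theory, fractional commutator estimate, fractional composition theorem, dyadic decomposition or weak compactness. The line and the circle are treated together.

For noninteger $s$, the hypothesis on $n$ is also weaker than in [7]. For example, $n(u)=|u|^3$ is allowed for $3/2<s<2$, although it lies in $H^{s+2}_{\rm loc}$ for no $s>3/2$.

Several ingredients have antecedents. The energy $E_\tau$ below is the quadratic form of Peetre's $K$-functional. Lemma 3 is a nonlinear version of a Yosida-approximation argument for linear accretive operators, associated with Okazawa [12]. Resolvent-type quantities are used to control Sobolev norms and equicontinuity for integrable equations in [10, 11]. The integration by parts in (4) is a device from the theory of composition operators; see Bourdaud [5]. No result of these papers is assumed.

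### Notation and tools

Fix $k=\lfloor s\rfloor+1$. Then

$$k\ge2,\qquad k-1\le s<k,\qquad n\in H^{k+1}_{\rm loc}\subset C^k.$$

Write $\partial=\partial_x$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of real $L^2$. Let $\Lambda=1+(-\partial^2)^k$, with symbol $\lambda(\xi)=1+\xi^{2k}$. We give $H^r$ the equivalent norm

$$\|f\|_r^2=\int\lambda(\xi)^{r/k}|\hat f(\xi)|^2\,d\xi .$$

The Fourier transform is unitary, and on $\mathbb T$ integrals in $\xi$ are sums. Note that $\langle v,\Lambda v\rangle=\|v\|_k^2$ for $v\in H^{2k}$.

We use Gronwall's inequality, Picard's theorem for ODEs in a Banach space, and the fact that, for $r>1/2$, the space $H^r$ is an algebra embedded in the bounded continuous functions. The embedding follows from the Cauchy–Schwarz bound $\|\hat f\|_{L^1}\le C\|f\|_r$. The algebra property then follows from Young's convolution inequality and $(1+|\xi|)^r\le 2^r[(1+|\xi-\eta|)^r+(1+|\eta|)^r]$.

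Finally, set

$$A=L\partial,\qquad F(u)=(n(u))_x=n'(u)u_x .$$

The operator $A$ preserves real functions and is bounded from $H^s$ to $H^{s-d}$.

## 2. The nonlinearity

**Lemma 1.** *The map $F$ is continuous from $H^s$ to $H^{s-1}$. As a map from $H^s$ to $L^2$, it is Lipschitz on bounded sets.*

*Proof.* The second statement follows from $n\in C^2$ and

$$F(u)-F(v)=n'(u)(u-v)_x+(n'(u)-n'(v))v_x .$$

For the first, we claim that $u\mapsto g(u)-g(0)$ is continuous from $H^j$ to $H^j$ whenever $j\ge1$ is an integer and $g\in C^j$. This map is continuous into $L^2$ because $g$ is locally Lipschitz. Its $x$-derivative

$$(g'(u)-g'(0))u_x+g'(0)u_x$$

is continuous into $H^{j-1}$. For $j=1$ this holds because $g'(u)$ depends continuously on $u$ in $L^\infty$. For $j\ge2$ it holds by induction, since $H^{j-1}$ is an algebra. This proves the claim.

Take $g=n'$ and $j=k-1$. Since $H^s\subset H^{k-1}\subset H^{s-1}$, the map $u\mapsto n'(u)-n'(0)$ is continuous from $H^s$ to the algebra $H^{s-1}$. Hence so is $F$. ∎

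In particular, every solution is $C^1$ in time with values in $H^{s-d}$, and $u_t=-Au-F(u)$.

**Lemma 2.** *For every $R>0$ there is $C_R>0$ such that, if $\|u\|_s,\|v\|_s\le R$, then*

$$|\langle F(u)-F(v),u-v\rangle|\le C_R\|u-v\|^2. \tag{2}$$

*If also $v\in H^{2k}$, then*

$$|\langle F(v),\Lambda v\rangle|\le C_R\langle v,\Lambda v\rangle. \tag{3}$$

*Proof.* Since $s>3/2$, the functions $u,v,u_x,v_x$ are bounded by some $M=M(R)$.

For (2), put $w=u-v$ and $b=\int_0^1n'(v+\sigma w)\,d\sigma$. Then $n(u)-n(v)=bw$, and $b$ and $b_x$ are bounded in terms of $R$ and $n$. So (2) follows from

$$\langle (bw)_x,w\rangle=\tfrac12\int b_xw^2\,dx .$$

For (3), suppose first that $n$ is smooth. The constants implied by $\lesssim$ will depend only on $s$, $R$ and a bound for $\|n\|_{H^{k+1}(-M,M)}$. This norm controls $n',\dots,n^{(k)}$ uniformly on $[-M,M]$. We have

$$\langle F(v),\Lambda v\rangle=\langle F(v),v\rangle+\langle\partial^{k+1}(n(v)),\partial^kv\rangle ,$$

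and $|\langle F(v),v\rangle|\lesssim\|v_x\|\,\|v\|\lesssim\|v\|_k^2$. By the chain and product rules, $\partial^{k+1}(n(v))$ is a fixed linear combination of terms

$$\Pi=n^{(p)}(v)\,\partial^{a_1}v\cdots\partial^{a_p}v,\qquad a_1\ge\dots\ge a_p\ge1,\qquad a_1+\dots+a_p=k+1 .$$

We show that $|\langle\Pi,\partial^kv\rangle|\lesssim\|v\|_k^2$ for each term. When $p\ge2$, we do so by proving $\|\Pi\|\lesssim\|v\|_k$.

*Case $p=1$.* Integration by parts gives

$$|\langle\Pi,\partial^kv\rangle|=\tfrac12\Big|\int n''(v)\,v_x\,(\partial^kv)^2\,dx\Big|\lesssim\|v\|_k^2 .$$

*Case $2\le p\le k$.* Here $n^{(p)}(v)$ is bounded. If $a_2=1$, all factors after $\partial^{a_1}v$ equal $v_x$, so $\|\Pi\|\lesssim\|\partial^{a_1}v\|\lesssim\|v\|_k$. If $a_2\ge2$, then $a_1,a_2\le k-1$, and $a_i\le k-3$ for $i\ge3$. Since $\|v\|_{k-1}\le R$,

$$\|\Pi\|\lesssim\|\partial^{a_1}v\|_{L^\infty}\,\|\partial^{a_2}v\|\prod_{i\ge3}\|\partial^{a_i}v\|_{L^\infty}\lesssim\|v\|_k\,\|v\|_{k-1}^{p-1}\lesssim\|v\|_k .$$

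*Case $p=k+1$.* Now $\Pi=n^{(k+1)}(v)\,v_x^{k+1}$. The function $G(y)=\int_0^y n^{(k+1)}(z)^2\,dz$ satisfies $|G|\lesssim1$ on $[-M,M]$. Hence

$$\|\Pi\|^2=\int (G(v))_x\,v_x^{2k+1}\,dx=-(2k+1)\int G(v)\,v_x^{2k}\,v_{xx}\,dx\lesssim\|v_x\|\,\|v_{xx}\|\lesssim\|v\|_k^2. \tag{4}$$

This proves (3) for smooth $n$. For general $n$, apply it to mollifications $n_\varepsilon$. These are uniformly bounded in $H^{k+1}(-M,M)$, and $n_\varepsilon'(v)v_x\to F(v)$ in $L^2$, so (3) passes to the limit. ∎

## 3. A family of energies

For $\tau>0$ define

$$Q_\tau=\Lambda(\tau+\Lambda)^{-1},\qquad E_\tau(u)=\langle u,Q_\tau u\rangle=\int\frac{\lambda(\xi)}{\tau+\lambda(\xi)}\,|\hat u(\xi)|^2\,d\xi .$$

Each $E_\tau$ is a quadratic form with $0\le E_\tau(u)\le\|u\|^2$. The next lemma is the main step.

**Lemma 3.** *If $\|u\|_s\le R$, then $|\langle F(u),Q_\tau u\rangle|\le C_RE_\tau(u)$ for every $\tau>0$.*

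*Proof.* Write $u=v+w$, where $v=\tau(\tau+\Lambda)^{-1}u$ and $w=Q_\tau u$. Then $v\in H^{2k}$, $\|v\|_s\le R$ and $\Lambda v=\tau w$. So (2) and (3) read

$$|\langle F(u)-F(v),w\rangle|\le C_R\langle w,w\rangle,\qquad|\langle F(v),w\rangle|\le C_R\langle v,w\rangle .$$

Adding them gives $|\langle F(u),w\rangle|\le C_R\langle u,w\rangle$. ∎

Since $0<s/k<1$, we can choose $c>0$ so that the measure $d\mu=c\,\tau^{s/k-1}d\tau$ satisfies $\int_0^\infty(1+\tau)^{-1}d\mu=1$. This measure is finite on bounded intervals. Rescaling $\tau$ gives $\int_0^\infty\frac{\lambda}{\tau+\lambda}\,d\mu=\lambda^{s/k}$, so by Tonelli's theorem

$$\|u\|_s^2=\int_0^\infty E_\tau(u)\,d\mu(\tau). \tag{5}$$

For $f,\phi\in H^s$, write

$$f\prec\phi\quad\text{if}\quad E_\tau(f)\le2E_\tau(\phi)\ \text{ for all }\tau>0 .$$

By (5), this implies $\|f\|_s\le\sqrt2\,\|\phi\|_s$. It also lets us upgrade convergence in $L^2$ to convergence in $H^s$.

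**Lemma 4.** *If $f\prec\phi$ and $g\prec\psi$, then for every $\rho>0$*

$$\|f-g\|_s^2\le\mu((0,\rho))\,\|f-g\|^2+8\|\phi-\psi\|_s^2+12\int_\rho^\infty E_\tau(\phi)\,d\mu(\tau). \tag{6}$$

*The last term tends to $0$ as $\rho\to\infty$.*

*Proof.* Apply (5) to $f-g$. For $\tau<\rho$ use $E_\tau(f-g)\le\|f-g\|^2$. For $\tau\ge\rho$ use

$$E_\tau(f-g)\le4E_\tau(\phi)+4E_\tau(\psi)\le12E_\tau(\phi)+8E_\tau(\phi-\psi).$$

The last term of (6) is the tail of a convergent integral, again by (5). ∎

## 4. Proof of the theorem

For integers $N\ge1$, let $P_N$ be the orthogonal projection onto frequencies $|\xi|\le N$, and let $X_N=P_NL^2$. On $X_N$ all Sobolev norms are equivalent and $A$ is bounded. For real $f$, the function $|\hat f|^2$ is even, while $\xi m(\xi)$ is odd. Therefore

$$\langle Af,f\rangle=\langle Af,Q_\tau f\rangle=0\qquad(f\in X_N). \tag{7}$$

**Step 1: uniqueness.** Let $u,v$ be solutions on $[0,T]$ with $H^s$ norms at most $R$, and put $w=u-v$. Then $P_Nw\in C^1([0,T];X_N)$, and (7) gives

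$$\|P_Nw(t)\|^2=\|P_Nw(0)\|^2-2\int_0^t\langle F(u)-F(v),P_Nw\rangle\,dt' .$$

Let $N\to\infty$, using dominated convergence. Then (2) and Gronwall's inequality give

$$\|u(t)-v(t)\|\le e^{C_Rt}\,\|u(0)-v(0)\|. \tag{8}$$

In particular, a solution is determined by its datum.

**Step 2: approximate solutions.** Let $\|\phi\|_s\le R$, and put $K=C_{2R}$ and $T_R=(\log2)/(2K)$. Consider the usual Friedrichs approximation

$$\partial_tu_N=-Au_N-P_NF(u_N),\qquad u_N(0)=P_N\phi. \tag{9}$$

By Lemma 1, this is an ODE in $X_N$ whose vector field is Lipschitz on bounded sets. It therefore has a solution, which continues as long as it stays bounded.

While $t\le T_R$ and $\|u_N\|_s\le2R$, identity (7) and Lemma 3 give

$$\frac{d}{dt}E_\tau(u_N)=-2\langle F(u_N),Q_\tau u_N\rangle\le2K\,E_\tau(u_N).$$

Since $E_\tau(P_N\phi)\le E_\tau(\phi)$ and $e^{2KT_R}=2$, it follows that

$$u_N(t)\prec\phi,\qquad\text{and hence}\qquad\|u_N(t)\|_s\le\sqrt2\,R. \tag{10}$$

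So the norm cannot reach $2R$ by time $T_R$. Thus $u_N$ exists and satisfies (10) on all of $[0,T_R]$.

**Step 3: existence.** Let $N'\ge N$ and $w=u_{N'}-u_N\in X_{N'}$. By (7) and (9),

$$\frac12\frac{d}{dt}\|w\|^2=-\langle F(u_{N'})-F(u_N),w\rangle-\langle F(u_N),(1-P_N)w\rangle\le K\|w\|^2+CN^{-s},$$

with $C$ independent of $N$ and $N'$. Here we used (2), the uniform bound on $\|F(u_N)\|$, and $\|(1-P_N)w\|\le N^{-s}\|w\|_s\le4RN^{-s}$. Also $\|w(0)\|\le RN^{-s}$. By Gronwall's inequality, $(u_N)$ is Cauchy in $C([0,T_R];L^2)$.

Now apply (6) with $f=u_{N'}(t)$, $g=u_N(t)$ and $\psi=\phi$. This gives

$$\limsup_{N,N'\to\infty}\ \sup_{0\le t\le T_R}\|u_{N'}(t)-u_N(t)\|_s^2\le12\int_\rho^\infty E_\tau(\phi)\,d\mu(\tau).$$

Letting $\rho\to\infty$ shows that $u_N$ converges in $C([0,T_R];H^s)$. Its limit $u$ satisfies $u(t)\prec\phi$, by (10).

By Lemma 1, $P_NF(u_N(t))\to F(u(t))$ in $L^2$ for each $t$, with a uniform bound. We may therefore pass to the limit in $H^{-d}$ in the integrated form of (9):

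$$u(t)=\phi-\int_0^t\big(Au+F(u)\big)\,dt' .$$

So $u$ is a solution on $[0,T_R]$. As noted after Lemma 1, it belongs to $C^1([0,T_R];H^{s-d})$.

**Step 4: continuous dependence on $[0,T_R]$.** Let $\phi_j\to\phi$ in $H^s$, with all norms at most $R$. Let $u^j$ and $u$ be the solutions from Step 3. By (8), $u^j\to u$ in $C([0,T_R];L^2)$. Since $u(t)\prec\phi$ and $u^j(t)\prec\phi_j$, inequality (6) gives

$$\limsup_{j\to\infty}\ \sup_{0\le t\le T_R}\|u(t)-u^j(t)\|_s^2\le12\int_\rho^\infty E_\tau(\phi)\,d\mu(\tau).$$

Letting $\rho\to\infty$ shows that $u^j\to u$ in $C([0,T_R];H^s)$.

**Step 5: the maximal solution.** Let $T^*$ be the supremum of those $T$ for which (1) has a solution on $[0,T]$. By Step 1, these solutions fit together into one solution $u$ on $[0,T^*)$. A solution on a closed interval can be continued by restarting Step 3 at its endpoint. This proves (a).

The same restart shows that $T^*\ge t+T_R$ whenever $t<T^*$ and $\|u(t)\|_s\le R$. This proves (b).

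For (c), choose $R>\max_{[0,T]}\|u(t)\|_s$, and divide $[0,T]$ into finitely many intervals of length at most $T_R$. Suppose that $u^j\to u$ in $H^s$ at the left endpoint of one of them. For large $j$ we have $\|u^j\|_s\le R$ at that endpoint. By Steps 3 and 4, $u^j$ then exists on the whole interval and converges to $u$ there, uniformly in $H^s$. By induction over the intervals, $T^*(\phi_j)>T$ for large $j$, and $u^j\to u$ in $C([0,T];H^s)$.

Finally, $A+F:H^s\to H^{s-d}$ is continuous and $u([0,T])$ is compact in $H^s$. Hence

$$u^j_t=-Au^j-F(u^j)\longrightarrow-Au-F(u)=u_t\quad\text{in }C([0,T];H^{s-d}).$$

This completes the proof. ∎
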